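\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\calC}{\mathcal C}
\newcommand{\calA}{\mathcal A}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\df}{def}

\begin{document}

\title[Finitely Many Auslander-Reiten Components]
{Triangulated Categories with Finitely Many Auslander-Reiten Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Triangulated category, Auslander-Reiten quiver, additive function,
spherical object, derived discrete algebra}

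\begin{abstract}
We determine the Auslander-Reiten quivers with finitely many components
that belong to connected, Ext-finite, Krull-Schmidt triangulated categories with
Auslander-Reiten triangles. Over any field there are three possibilities: one
component of Dynkin class, $m$ components $\ZZ A_\infty$, or $2m$ components
$\ZZ A_\infty$ together with $m$ components $\ZZ A_\infty^\infty$. For algebraic
categories over an algebraically closed field we obtain a classification up to
equivalence. In the presence of a strong generator the quiver is connected only
in the Dynkin case, which gives a converse to a theorem of Diveris, Purin and
Webb. The proof uses the values of additive functions at infinity.
\end{abstract}

\maketitle

\section{Main results}

Throughout, $k$ is an arbitrary field and $\calC$ is a non-zero, essentially
small, $k$-linear triangulated category. We assume that $\calC$ is Hom-finite,
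Krull-Schmidt and connected, and that every indecomposable object both starts and
ends an Auslander-Reiten triangle. By \cite{RV} it then has a Serre functor
$S=\tau[1]$. A \textit{component} of the Auslander-Reiten quiver is a minimal
non-empty set of vertices closed under passing to neighbours and under
$\tau^{\pm1}$. Each component is a quotient $\ZZ T/G$, where the labelled tree
$T$ is its \textit{tree class} \cite{Rie,XZ}.

Diveris, Purin and Webb \cite[Theorem 1.1]{DPW}, extending work of Scherotzke
\cite{Sche}, proved that a component of Dynkin tree class is the only component.
Their model was Auslander's theorem on finite components of module categories.
For modules a strong converse was conjectured in \cite{ARS}: an algebra of
infinite representation type should have infinitely many components. Chang and
Tang \cite{CT} have recently proved this over perfect fields.

The corresponding statement about triangulated categories is false. J\o rgensen
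\cite{Jor} found that the perfect derived category of the cochains on a
$d$-sphere has $d-1$ components, all of shape $\ZZ A_\infty$. Further exceptions
come from the derived discrete algebras of Vossieck \cite{Vos}, whose quivers
were computed by Bobi\'nski, Gei\ss\ and Skowro\'nski \cite{BGS}. We show that
these are the only two kinds of exception when $\calC$ is \textit{Ext-finite},
meaning that $\sum_n\dim\Hom(X,Y[n])<\infty$ for all $X$ and $Y$.

We label the vertices of $\ZZ A_\infty^\infty$ as $X_{i,j}$ with $i,j\in\ZZ$, so
that the arrows are $X_{i-1,j}\to X_{i,j}\leftarrow X_{i,j-1}$ and
$\tau X_{i,j}=X_{i-1,j-1}$. For an indecomposable object $X$ we put
$\delta(X)=\dim\End(X)/\Rad\End(X)$.

\begin{theorem}\label{main}
Suppose that $\calC$ is Ext-finite and that its Auslander-Reiten quiver has only
finitely many components. Then one of the following holds.
\begin{enumerate}
\item The quiver is $\ZZ\Delta$ for a Dynkin diagram $\Delta$.
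\item There are integers $m\ge1$ and $p\ne0$ and a component
$\Gamma\cong\ZZ A_\infty$ such that the distinct components are the $\Gamma[n]$
with $0\le n<m$. The shift $[m]$ acts on $\Gamma$ as $\tau^{-p}$.
\item There are integers $m,p,q\ge1$ and components
$\Gamma\cong\Gamma'\cong\ZZ A_\infty$ and $\Theta\cong\ZZ A_\infty^\infty$ such
that the distinct components are the $\Gamma[n]$, $\Gamma'[n]$ and $\Theta[n]$
with $0\le n<m$. The shift $[m]$ acts on $\Gamma$ as $\tau^{-p}$, on $\Gamma'$ as
$\tau^{q}$, and on $\Theta$ by $X_{i,j}\mapsto X_{i+p,j-q}$.
\end{enumerate}
In cases (2) and (3) the function $\delta$ is constant, and its value and the
integers above determine the dimensions of all Hom spaces.
\end{theorem}

The theorem does not assume that $\calC$ has an enhancement, a generator or a
$t$-structure. With an enhancement we can identify the category itself. Below,
the path algebra $kQ$ of a graded quiver is regarded as a dg algebra with zero
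differential.

\begin{theorem}\label{algebraic}
In Theorem~\ref{main}, suppose that $k$ is algebraically closed and $\calC$ is
algebraic. In the three cases $\calC$ is triangle equivalent, respectively, to
\begin{enumerate}
\item the bounded derived category of a Dynkin quiver;
\item the thick subcategory of $D(kQ)$ generated by the simple modules at the
vertices, where $Q$ is an oriented cycle with $|p|$ arrows whose degrees add up
to $mp/|p|$;
\item the perfect derived category $\per kQ$, where $Q$ consists of two parallel
paths, of lengths $p$ and $q$ and of degrees $0$ and $-m$.
\end{enumerate}
\end{theorem}

All values of the parameters occur: see Kalck and Yang \cite{KY} for the quivers
of the categories just listed. The derived discrete algebras of finite global
dimension fall under (1) and (3). When $|p|=1$ the category in (2) is the one
generated by a spherical object, whose uniqueness is due to Keller, Yang and Zhou
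\cite{KYZ}.

Our first consequence is a converse to the theorem of Diveris, Purin and Webb. It
applies, for instance, to the bounded derived category of any connected finite
dimensional algebra of finite global dimension, over any field.

\begin{corollary}
Suppose that $\calC$ is Ext-finite and has a strong generator. Then the number of
components is $1$, a multiple of $3$, or infinite. It is $1$ if and only if some
component has Dynkin tree class.
\end{corollary}

\begin{proof}
We must exclude case (2). In the notation of Section 2, let
$H=\varinjlim_b\Hom(-,L_{0,b})$. This cohomological functor is non-zero, and
$\sum_n\dim H(X[n])<\infty$ for all $X$ by formula \eqref{ray} below. It is
therefore representable, by \cite[Theorem 1.3]{BV}. But $H$ vanishes on the
connecting morphism of every Auslander-Reiten triangle, and no non-zero
representable functor does so.
\end{proof}

\begin{corollary}\label{CY}
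In Theorem~\ref{main}, suppose that $S\cong[w]$ and that no component has Dynkin
tree class. Then $w\ne1$, there are $|w-1|$ components, and $\calC$ is generated
by an indecomposable object $E$ with $\sum_n\dim\Hom(E,E[n])=2\delta(E)$.
\end{corollary}

\begin{proof}
No shift acts on $\Theta$ as $\tau$, so we are in case (2). The relation
$\tau=[w-1]$ gives $m\mid w-1$ and $m=p(1-w)$, whence $m=|w-1|$. Take $E$ at the
end of $\Gamma$ and apply formula \eqref{ends} below.
\end{proof}

The closest earlier result that we know is Schmidt's theorem \cite{Schm}, which
is essentially Corollary~\ref{CY} for simply connected Gorenstein dg algebras.
His proof builds dg modules and depends on simple connectivity.

To control the shapes of the components we need a result which holds without
Ext-finiteness. A path $\cdots\to V_{-1}\to V_0\to V_1\to\cdots$ in the quiver is
\textit{sectional} if $V_{i-1}\not\cong\tau V_{i+1}$ for all $i$. We call an
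indecomposable object an \textit{end} if its component has tree class $A_\infty$
and its Auslander-Reiten triangle has an indecomposable middle term.

\begin{theorem}\label{cone}
If an arrow $X\to Y$ lies on a sectional path which is infinite in both
directions, then the cone of any irreducible morphism $X\to Y$ is an end.
\end{theorem}

For modules, Krause \cite{Kra1} and Brenner \cite{Bre} studied when the kernel of
an irreducible map starts an almost split sequence with indecomposable middle
term. Theorem~\ref{cone} determines the whole tree class of the cone. Like
\cite[Theorem 1.3]{DPW}, it shows that the shape of one component restricts the
shape of another.

Our proof of Theorem~\ref{main} does use Ext-finiteness, and it counts components
rather than their shift orbits. We leave the following open. Tubes show that the
list would have to be longer in either case.

\begin{question}
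What replaces Theorem~\ref{main} when $\calC$ is only Hom-finite, or when the
number of components is only finite up to shift?
\end{question}

We finish with terminology. Connectedness means that the indecomposable objects
cannot be divided into two non-empty classes with only zero morphisms between
them. The category is \textit{algebraic} if it is equivalent to $\per\calA$ for a
small dg $k$-category $\calA$ \cite{Kel}. A \textit{strong generator} is an
object from which all others are obtained by shifts, sums, summands and a bounded
number of cones. We write $\Rad^r$ for the powers of the radical of $\calC$ and
$\Rad^\infty$ for their intersection. Morphisms between different components lie
in $\Rad^\infty$. Finally, $e(X,Y)$ is $1$ if $X\cong Y$ and $0$ otherwise.

\section{Additive functions}

Let $\phi$ be a function on indecomposable objects, extended additively to direct
sums. If $U\to V\to\tau^{-1}U\to U[1]$ is an Auslander-Reiten triangle, the
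\textit{defect} of $\phi$ at $U$ is
$$\df_U\phi=\phi(U)+\phi(\tau^{-1}U)-\phi(V).$$
The function is \textit{additive} on a component if its defects there vanish. As
in \cite{DPW} we put $g_M(V)=\dim\Hom(V,M)$. The first lemma is
\cite[Lemma 2.2]{DPW}.

\begin{lemma}\label{defect}
If $M$ is indecomposable then
$$\df_Ug_M=\delta(U)\bigl(e(U,M)+e(U,M[-1])\bigr).$$
\end{lemma}

We call an indecomposable object $X$ \textit{periodic} if $\tau^aX\cong X[b]$ for
some $(a,b)\ne(0,0)$. In an Ext-finite category no non-zero object is isomorphic
to a non-trivial shift of itself, and so $a\ne0$.

\begin{lemma}\label{HPR}
Let $\calC$ be Ext-finite and let $X$ be periodic.
\begin{enumerate}
\item The component of $X$ has tree class Dynkin or $A_\infty$.
\item A component on which $g_X$ is non-zero has tree class Dynkin, extended
Dynkin, $A_\infty$, $B_\infty$, $C_\infty$, $D_\infty$ or $A_\infty^\infty$.
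\end{enumerate}
\end{lemma}

\begin{proof}
The function $\sum_{0\le i<|a|}\sum_{n\in\ZZ}g_{\tau^iX[n]}$ is finite,
non-negative and $\tau$-invariant. Its defects are non-negative, and the defect
at $X$ is positive. On a component where it is non-zero it gives a positive
subadditive function on the tree. By \cite{HPR} a tree with such a function is in
the list in (2), and it is Dynkin or $A_\infty$ if the function is not additive.
\end{proof}

Let $J$ be an interval of integers. By a \textit{wing} on $J$ we mean a family of
non-zero objects $L_{a,b}$, for $a\le b$ in $J$, with morphisms $\iota$ and $\pi$
such that
$$
L_{a,b}\xrightarrow{\binom{\iota}{\pi}}L_{a,b+1}\oplus L_{a+1,b}
\xrightarrow{(\pi,\,-\iota)}L_{a+1,b+1}\to L_{a,b}[1]
$$
is an Auslander-Reiten triangle whenever $a\le b$ and $a,b+1\in J$. Here
$L_{a+1,a}=0$. All the objects are indecomposable, except possibly the top one
when $J$ is finite. We write $E_a=L_{a,a}$, and we also write $\iota$ for a
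composite of maps $\iota$, and likewise for $\pi$. A component $\ZZ A_\infty$ is
a wing on $\ZZ$: choose irreducible morphisms along one ray, and then complete
the meshes one at a time on either side.

\begin{lemma}\label{wing}
The following hold in a wing, whenever the objects named are defined.
\begin{enumerate}
\item For $a<b$ there are triangles
\begin{gather*}
L_{a,b-1}\xrightarrow{\iota}L_{a,b}\xrightarrow{\pi}E_b
\xrightarrow{\partial}L_{a,b-1}[1],\\
E_a\xrightarrow{\iota}L_{a,b}\xrightarrow{\pi}L_{a+1,b}\to E_a[1],
\end{gather*}
and $\pi[1]\partial:E_b\to E_{b-1}[1]$ is non-zero. The maps
$\pi:L_{a,b}\to E_b$ and $\iota:E_a\to L_{a,b}$ are non-zero.
\item Let $V$ be indecomposable. Every morphism $V\to L_{a,b}$ lifts to
$L_{a-1,b}$, unless $V\cong L_{a,b'}$ with $b'\le b$. Every morphism
$L_{a,b}\to V$ extends to $L_{a,b+1}$, unless $V\cong L_{a',b}$ with $a'\ge a$.
\item If $a<b$ and $\epsilon\in\End(L_{a,b})$ is a non-zero idempotent, then
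neither $\pi\epsilon:L_{a,b}\to E_b$ nor $\epsilon\iota:E_a\to L_{a,b}$ lies in
$\Rad^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $b=a+1$ these are Auslander-Reiten triangles. Each mesh is a homotopy
cartesian square, so it extends to a morphism of triangles which is the identity
on the third term, with either triangle prescribed \cite[Lemma 1.4.4]{Nee}. Now
use induction on $b-a$. The last assertion holds because irreducible morphisms do
not split.

In (2) and (3) the two assertions are dual, and we prove the first.

(2) The morphism factors through $L_{a-1,b}\oplus L_{a,b-1}$. Its second
component lifts to $L_{a-1,b-1}$ by induction on $b$, and $\iota\pi=\pi\iota$.

(3) A morphism in $\Rad^r(V,L_{c,b})$ has the form $\pi v+\iota v'$ with
$v\in\Rad^{r-1}(V,L_{c-1,b})$, and the second term vanishes on composing with
$\pi:L_{c,b}\to E_b$. Thus if $\pi\epsilon\in\Rad^{b-a+1}$ we get
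$\pi\epsilon=\pi v$ with $v\in\Rad\End(L_{a,b})$. By (1), $\epsilon-v$ factors
through the radical morphism $\iota:L_{a,b-1}\to L_{a,b}$. So $\epsilon$ is
radical, which is absurd.
\end{proof}

We will use three telescoping sums of defects. In a component $\ZZ A_\infty$,
\begin{align}
\sum_{i=a}^b\phi(E_i)-\phi(L_{a,b})
&=\sum_{a\le a'\le b'<b}\df_{L_{a',b'}}\phi,\label{sum1}\\
\phi(L_{a,i})+\phi(L_{i+1,b})-\phi(L_{a,b})
&=\sum_{a\le a'\le i\le b'<b}\df_{L_{a',b'}}\phi.\label{sum2}
\end{align}
In a component $\ZZ A_\infty^\infty$,
\begin{equation}\label{sum3}
\phi(X_{a,a})+\phi(X_{b,b})-\phi(X_{a,b})-\phi(X_{b,a})
=\sum_{a\le i,j<b}\df_{X_{i,j}}\phi.
\end{equation}

\section{Proof of Theorem \ref{cone}}

Let $X\xrightarrow{\alpha}Y\xrightarrow{\beta}E\xrightarrow{\gamma}X[1]$ be a
triangle in which $\alpha$ is irreducible and lies on a sectional path infinite
in both directions. Note that $\beta\ne0$. Part (1) of the next lemma is the
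triangulated form of a classical property of irreducible maps
\cite[Section V.5]{ARS}, and (3) is Liu's argument on degrees \cite{Liu}.

\begin{lemma}\label{waist}
\begin{enumerate}
\item For every $v:V\to E$, either $v$ factors through $\beta$ or $\beta$ factors
through $v$.
\item We have $\End(E)\beta\subseteq\beta\End(Y)$, and $(S\beta)s\gamma=0$ for
every $s:X[1]\to SY$.
\item If $z\alpha\in\Rad^{r+1}$ or $\alpha z\in\Rad^{r+1}$ then $z\in\Rad^r$.
\item The morphisms $\beta$ and $\gamma$ lie in $\Rad^\infty$, and $E$ is
indecomposable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v':E\to C$ be the map to the cone of $v$, and form a triangle
$X'\xrightarrow{\alpha'}Y\xrightarrow{v'\beta}C\xrightarrow{\gamma'}X'[1]$. There
is $x:X\to X'$ with $\alpha=\alpha'x$ and $x[1]\gamma=\gamma'v'$. If $\alpha'$ is
split epi then $v'\beta=0$, so $\beta$ factors through $v$. Otherwise $x$ is
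split mono, so $\gamma v=0$ and $v$ factors through $\beta$.

(2) Let $x\in\End(E)$. If $\beta=x\beta y$ then $y$ is not nilpotent, hence is
invertible. By (1), therefore, $x\beta$ always factors through $\beta$, and
$\gamma x\beta=0$. The Serre pairing of $(S\beta)s\gamma$ with $x$ equals the
pairing of $s\gamma x\beta$ with $1_Y$, and so is zero for every $x$.

(3) By duality we may assume $z\alpha\in\Rad^{r+1}$. We use induction on $r$, for
all such $\alpha$ at once, the case $r=0$ being trivial. Take an Auslander-Reiten
triangle
$$X\xrightarrow{\binom{\alpha}{\alpha'}}Y\oplus Y'\xrightarrow{(y,\,y')}
\tau^{-1}X\to X[1].$$
We can write $z\alpha=u\alpha+u'\alpha'$ with $u,u'\in\Rad^r$, and then
$(z-u,-u')=v(y,y')$ for some $v$. If $W$ precedes $X$ on the sectional path then
$\tau^{-1}W$ is a summand of $Y'$, and the restriction of $y'$ to it lies on the
translated path. Since $vy'\in\Rad^r$, induction gives $v\in\Rad^{r-1}$. Hence
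$z=u+vy\in\Rad^r$.

(4) The first assertion follows from (3). A non-zero idempotent $\epsilon$ of
$\End(E)$ cannot factor through the radical morphism $\beta$, so
$\epsilon\beta=\beta$ by (1). This cannot hold for both $\epsilon$ and
$1-\epsilon$.
\end{proof}

We now prove the theorem. Put $L_{-1}=0$ and $L_0=E$. For as long as $L_j$ is
indecomposable, write the middle term of the Auslander-Reiten triangle starting
at $L_j$ as $L_{j+1}\oplus\tau^{-1}L_{j-1}$.

Suppose first that no $L_j$ has more than one indecomposable summand. Then the
$\tau$-orbits of the $L_j$ make up the component of $E$. Every mesh has at most
two middle terms, and the mesh at $E$ has at most one. So either $E$ is an end or
the tree class is Dynkin. In the latter case this component is the whole quiver
by \cite[Theorem 1.1]{DPW}, and there is no infinite sectional path. Thus $E$ is
an end.

It remains to obtain a contradiction when some $L_n$ has a decomposition
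$1=\epsilon_1+\epsilon_2$ into non-zero orthogonal idempotents. The objects
$L_{a,b}=\tau^{-a}L_{b-a}$ then form a wing on $\{0,\dots,n\}$. To see this,
choose the maps one mesh at a time, in increasing order of $a$ and then of $b$.
For $a=0$ at most one irreducible map out of $L_{a,b}$ is prescribed. For $a>0$
there may be two, and they form a minimal left almost split map because their
targets are not isomorphic. Indeed, if $L_{j+1}\cong\tau^{-1}L_{j-1}$ with
$j\le n-2$, then the orbits of $L_0,\dots,L_j$ would make up the component,
whereas the mesh at $L_{n-1}$ has at least three middle terms.

Let $X_j\xrightarrow{\alpha_j}Y_j\xrightarrow{\beta_j}E_j
\xrightarrow{\gamma_j}X_j[1]$ be the image of our triangle under $\tau^{-j}$. For
$j=n,n-1,\dots,0$ we construct $u_j:Y_j\to L_{0,j}$ with
$$\pi u_j=\beta_j\qquad\hbox{and}\qquad\epsilon_2\iota u_j=0,$$
where $\pi:L_{0,j}\to E_j$ and $\iota:L_{0,j}\to L_{0,n}$. By
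Lemma~\ref{wing}(3), $\pi\epsilon_1$ does not factor through
$\beta_n\in\Rad^\infty$. So $\beta_n$ factors through $\pi\epsilon_1$, which
gives $u_n$.

Given $u_j$ with $j>0$, complete $u_j$ and $1_{E_j}$ to a morphism into the first
triangle of Lemma~\ref{wing}(1). We obtain $\sigma:X_j\to L_{0,j-1}$ with
$\iota\sigma=u_j\alpha_j$ and $\sigma[1]\gamma_j=\partial$. Thus
$(\pi\sigma)[1]\gamma_j\ne0$. Since $\beta_{j-1}[1]=S\beta_j$,
Lemma~\ref{waist}(2) shows that $\pi\sigma$ does not factor through
$\beta_{j-1}$. Hence $\beta_{j-1}=\pi\sigma t$ for some $t$, and
$u_{j-1}=\sigma t$ has both of the required properties.

At the last stage we have $\epsilon_2\iota\beta_0=0$. So
$\epsilon_2\iota:E_0\to L_{0,n}$ factors through $\gamma_0\in\Rad^\infty$. This
contradicts Lemma~\ref{wing}(3) and proves Theorem~\ref{cone}.

\section{Proof of Theorem \ref{main}}

A component of Dynkin tree class $\Delta$ is the whole quiver by
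\cite[Theorem 1.1]{DPW}. It is infinite, since the shifts of an object are
distinct, and so it is $\ZZ\Delta$ \cite[Section 3]{DPW}. From now on we assume
that there is no such component. We fix $N>0$ such that $[N]$ preserves every
component, and argue in six steps.

\medskip
Step 1: \textit{Every component is $\ZZ A_\infty$ or $\ZZ A_\infty^\infty$, and
each object receives non-zero morphisms from only finitely many ends.}

The ends in a component of tree class $A_\infty$ form one $\tau$-orbit, on which
the powers of $[N]$ act freely. So the component is $\ZZ A_\infty$ and its ends
are periodic. It also follows that the ends of $\calC$ lie in finitely many shift
orbits, and Ext-finiteness gives the second assertion.

Let $\Theta$ be a component of some other tree class $T$. By Lemma~\ref{HPR}(1)
it contains no periodic object. Consider the connected graph whose vertices are
the $\tau$-orbits in $\Theta$, two orbits being joined if there is an arrow
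between them. The powers of $[N]$ act freely on its vertices. Choose a vertex $v$
and $n\ne0$ so that the distance from $v$ to $v[nN]$ is as small as possible. The
translates of a shortest path under the powers of $[nN]$ fit together into a path
infinite in both directions, and by minimality no vertex is repeated. This lifts
to a sectional path in $\Theta$ which passes through distinct $\tau$-orbits.

By Theorem~\ref{cone} some object of $\Theta$ has a non-zero morphism to an end.
Hence $T$ is in the list of Lemma~\ref{HPR}(2). As $T$ contains a path infinite
in both directions, $T=A_\infty^\infty$. Distinct vertices of $T$ give distinct
$\tau$-orbits, all infinite, so $\Theta\cong\ZZ A_\infty^\infty$. This completes
Step 1.

\medskip
We record some notation for such a component. Its $i$th \textit{column} is the
set of arrows $X_{i-1,j}\to X_{i,j}$ with $j\in\ZZ$, and its \textit{rows} are
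defined symmetrically. Start with an irreducible morphism in column $0$ and
complete the meshes of that column one at a time. By \cite[Lemma 1.4.4]{Nee} the
resulting morphisms $X_{-1,j}\to X_{0,j}$ have a common cone $E_0$, and the maps
$\beta_j:X_{0,j}\to E_0$ satisfy $\beta_{j-1}=\beta_jy_j$, where
$y_j:X_{0,j-1}\to X_{0,j}$ is the other irreducible map of the mesh ending at
$X_{0,j}$. It follows that $\beta_jt$ factors through $\beta_{j-r}$ whenever
$t\in\Rad^r$. Since $\beta_l\ne0$ cannot factor through $\beta_{l-1}$, we have
\begin{equation}\label{nofactor}
\beta_l\notin\beta_j\Rad^\infty(X_{0,l},X_{0,j})\quad\hbox{for all $j$ and $l$.}
\end{equation}
Apply powers of $\tau$, and do the same for the rows. We get triangles
\begin{equation}\label{ladder}
\begin{gathered}
X_{i-1,j}\to X_{i,j}\to E_i\to X_{i-1,j}[1],\\
X_{i,j-1}\to X_{i,j}\to F_j\to X_{i,j-1}[1],
\end{gathered}
\end{equation}
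in which $E_i=\tau^{-i}E_0$ and $F_j=\tau^{-j}F_0$ are ends, by
Theorem~\ref{cone}.

\medskip
Step 2: \textit{We prove an identity between values at infinity.}

For a morphism $u:M\to M'$ put $g_u(V)=\rank\Hom(V,u)$, so that $g_{1_M}=g_M$. If
$Z$ is the cone of $u$, the long exact sequence gives
\begin{equation}\label{rank}
g_u+g_{u[1]}=g_{M'}+g_{M[1]}-g_Z.
\end{equation}
We have $g_u(V)=g_u(V')$ whenever there is a morphism $V\to V'$ whose cone $E$
satisfies $\Hom(E\oplus E[-1],M\oplus M')=0$. By Step 1, Lemma~\ref{wing}(1) and
\eqref{ladder}, there is therefore a bounded interval such that $g_u(L_{a,b})$
and $g_u(X_{i,j})$ do not change when one index varies on one side of that
interval. So we may allow the indices to be $\pm\infty$. Moreover
$g_u(L_{a,b})=0$ when $a\gg0$ or $b\ll0$.

Letting $\Gamma$ run through the components $\ZZ A_\infty$ and $\Theta$ through
the components $\ZZ A_\infty^\infty$, define
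\begin{align*}
\rho(u)&=\sum_\Gamma g_u(L_{-\infty,\infty})
+\sum_\Theta\ \sum_{i,j\in\{\pm\infty\}}g_u(X_{i,j}),\\
c_\Gamma(u)&=\sum_{i\in\ZZ}\bigl(g_u(L_{-\infty,i})+g_u(L_{i+1,\infty})
-g_u(L_{-\infty,\infty})\bigr),\\
c_\Theta(u)&=g_u(X_{-\infty,-\infty})+g_u(X_{\infty,\infty})
-g_u(X_{-\infty,\infty})-g_u(X_{\infty,-\infty}).
\end{align*}
These sums have finitely many non-zero terms. We call the terms of $\rho(u)$ the
\textit{corner values} of $g_u$, and write $\rho(M)=\rho(1_M)$. The definitions
do not depend on the labelling of the components, so $\rho$ is invariant under
$\tau$ and the shift. It is a rank function in the sense of Chuang and Lazarev
\cite{CL}.

If $u$ is the connecting morphism of an Auslander-Reiten triangle then $g_u$ is
non-zero at only one vertex, so $\rho(u)=0$. By \eqref{rank}, $\rho$ is thus a
non-negative, $\tau$-invariant, additive function on every component $\Lambda$.
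Consequently $\rho(U)=\rho_\Lambda\ell(U)$ for $U\in\Lambda$, where
$\rho_\Lambda\ge0$ is a constant, $\ell(L_{a,b})=b-a+1$ and $\ell(X_{i,j})=1$.
All arrows have trivial labels, so $\delta$ takes a constant value
$\delta_\Lambda$ on $\Lambda$. We claim that
\begin{equation}\label{identity}
2\rho(u)=\sum_\Lambda\frac{\rho_\Lambda}{\delta_\Lambda}\,c_\Lambda(u)
\qquad\hbox{for every morphism $u$.}
\end{equation}
By \eqref{sum2} and \eqref{sum3} we have
$c_\Lambda(1_M)=\sum_{U\in\Lambda}\ell(U)\df_Ug_M$. So for $u=1_M$
Lemma~\ref{defect} shows that the right side is $\rho(M)+\rho(M[-1])$, as
required. Both sides of \eqref{identity} are linear in $g_u$ and are unchanged on
replacing $u$ by $u[1]$. The general case now follows from \eqref{rank}.

\medskip
Step 3: \textit{We have $\rho_\Gamma=0$ for every component
$\Gamma\cong\ZZ A_\infty$.}

Suppose that $\rho_\Gamma>0$, and write $L_{a,b}$ and $E_a$ for the objects of
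$\Gamma$. We will construct a morphism $u$ with $\rho(u)=0$ and
$g_u(L_{-\infty,n})>0$ for some $n$. All corner values of $g_u$ then vanish, so
$c_\Lambda(u)\ge0$ for every $\Lambda$ and $c_\Gamma(u)>0$. This contradicts
\eqref{identity}.

Since $\rho(E_0)>0$ there are non-zero morphisms $v:V\to E_0$ with $V$
arbitrarily far out in some corner. Choose $V$ so that neither $V$ nor $SV$ is an
object $L_{a,b}$ of $\Gamma$ with $a\ge0$ or $b\le0$. By Serre duality there is
$u_0:E_0\to SV$ with $u_0v\ne0$. By Lemma~\ref{wing}(2) we can successively
choose $u_n:L_{0,n}\to SV$ with $u_n\iota=u_{n-1}$, and $v$ lifts to $L_{a,0}$
for all $a<0$. As $\iota\pi=\pi\iota$, it follows that
\begin{equation}\label{persist}
u_n\pi:L_{a,n}\to L_{0,n}\to SV\quad\hbox{is non-zero for all $a<0\le n$.}
\end{equation}

The integers $\rho(u_n)$ are non-decreasing and at most $\rho(SV)$. Fix $n\ge1$
with $\rho(u_n)=\rho(u_{n-1})$, let $z:SV\to Z$ be the map to the cone of
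$u_{n-1}$, and put $u=zu_n$. Then $g_u=g_{u_n}-g_{u_{n-1}}$, so $\rho(u)=0$.

We show that $u\pi:L_{a,n}\to Z$ is non-zero for every $a<0$. If it were zero
then $u_n\pi=u_n\iota t$ for some $t:L_{a,n}\to L_{0,n-1}$. Repeated use of
Lemma~\ref{wing}(2) gives $\iota t=\pi s$ with $s\in\End(L_{a,n})$. The composite
of $s$ with the non-zero map $L_{a,n}\to E_n$ vanishes, so $s$ is not invertible,
and $1-s$ is invertible. Now $u_n\pi(1-s)=0$ contradicts \eqref{persist}. Thus
$g_u(L_{-\infty,n})>0$, and Step 3 is complete.

\medskip
Step 4: \textit{For ends $E$ and $E'$ we have}
\begin{equation}\label{ends}
\dim\Hom(E,E')=\delta(E')\bigl(e(E',E)+e(E',SE)\bigr),
\end{equation}
\textit{and every non-zero radical morphism $E\to E'$ is the connecting morphism
of an Auslander-Reiten triangle.}

By Step 3 the corner values of $g_{E'}$ are zero. Applying \eqref{sum1} and
Lemma~\ref{defect} to all the components $\ZZ A_\infty$, we get
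$$\sum_{E\text{ an end}}\dim\Hom(E,E')=2\delta(E').$$
The quotient $\End(E')/\Rad\End(E')$ accounts for $\delta(E')$. The connecting
morphisms $S^{-1}E'\to E'$, together with $0$, form a space of radical morphisms
which accounts for the rest. This proves the assertion. In the language of
\cite{BPP}, the ends form orthogonal exceptional cycles when $\delta=1$.

Taking $\phi=g_{SE}$ in \eqref{sum1} and using Serre duality, we deduce that
\begin{equation}\label{ray}
\dim\Hom(E,L_{a,b})=\delta(E)\bigl(e(E,E_a)+e(SE,E_b)\bigr).
\end{equation}

Each $L_{a,b}$ is an iterated extension of ends of its own component. So by
\eqref{ends} there are no non-zero morphisms between two components
$\ZZ A_\infty$ unless one is a shift of the other. If there is no component
$\ZZ A_\infty^\infty$, connectedness now puts us in case (2).

\medskip
Step 5: \textit{If there is a component $\Theta\cong\ZZ A_\infty^\infty$ then we
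are in case (3).}

Let $m>0$ be least with $\Theta[m]=\Theta$. As $\Theta$ has no periodic object,
$[m]$ acts on it by a translation $X_{i,j}\mapsto X_{i+p,j-q}$. By
Lemma~\ref{waist}(3) every composite of irreducible morphisms in $\Theta$ is
non-zero, so $\Hom(X_{0,0},X_{i,j})\ne0$ for all $i,j\ge0$. Ext-finiteness
forces $pq>0$, and after exchanging the coordinates if necessary we have
$p,q\ge1$. Ext-finiteness now also gives
\begin{equation}\label{corners}
g_M(X_{\infty,-\infty})=g_M(X_{-\infty,\infty})=0\quad\hbox{for all $M$.}
\end{equation}

For any triangle $U\to U'\xrightarrow{\beta}C\to U[1]$ we have
\begin{equation}\label{jump}
g_M(U')-g_M(U)=\rank\Hom(\beta,M)-\dim\ker\Hom(\beta[-1],M).
\end{equation}
We call this the \textit{jump} of $g_M$ along $U\to U'$. Let $M=E$ be an end, and
use the triangles \eqref{ladder}. Connecting morphisms of Auslander-Reiten
triangles annihilate radical morphisms. So by Step 4 the jump of $g_E$ along an
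arrow of column $i$ is $\delta(E)\bigl(e(E,E_i)-e(E,E_{i-1})\bigr)$, and
similarly for the rows. With \eqref{corners} this yields
\begin{equation}\label{XE}
\dim\Hom(X_{i,j},E)=\delta(E)\bigl(e(E,E_i)+e(E,F_j)\bigr).
\end{equation}
Let $\Gamma$ and $\Gamma'$ be the components of $E_0$ and $F_0$. From \eqref{XE}
we get $E_0[m]\cong E_p$ and $F_0[m]\cong F_{-q}$. Thus $[m]$ acts on $\Gamma$
and $\Gamma'$ as stated in the theorem. In particular $\Gamma'$ is not a shift of
$\Gamma$.

It follows from \eqref{XE} that $\Hom(X_{0,j},E_0)$ is a simple
$\End(E_0)$-module. Each of its non-zero elements is $x\beta_j$ with $x$
invertible. By Lemma~\ref{waist}(2) this equals $\beta_jy$ for some $y$, and $y$
is invertible because it is not nilpotent. So the space is simple over
$\End(X_{0,j})$ as well. Hence $\delta_\Theta=\delta_\Gamma$, and likewise
$\delta_\Theta=\delta_{\Gamma'}$.

We next show that $\Gamma[b]=\Gamma$ implies $\Theta[b]=\Theta$. Choose $a$ so
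that $\Phi=\tau^a[b]$ fixes $E_0$ up to isomorphism, and identify $\Phi E_0$ with
$E_0$. By Lemma~\ref{waist}(1) one of $\beta_0$ and $\Phi\beta_0$ factors through
the other. If $\Theta[b]\ne\Theta$ it does so by a morphism in $\Rad^\infty$, and
on iterating we find that the same is true of $\beta_0$ and $\Phi^m\beta_0$. But
$\Phi^mX_{0,0}$ lies in $\Theta$, so it is some $X_{0,j}$ by \eqref{XE}, and
$\Phi^m\beta_0$ is $\beta_j$ composed with an isomorphism onto $X_{0,j}$. This
contradicts \eqref{nofactor}. The same argument applies to $\Gamma'$. Thus the
$3m$ components in (3) are distinct. Moreover, taking the cones in \eqref{ladder}
and its shifts gives a bijection from the columns of the shifts of $\Theta$ to
the ends of the shifts of $\Gamma$, and similarly for rows and $\Gamma'$.

It remains to show that there are no other components. Let $M$ lie in a component
$\ZZ A_\infty^\infty$ which is not a shift of $\Theta$. Apply what we have proved
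to that component and use Serre duality. There are exactly two ends $E$ with
$\Hom(E,M)\ne0$, their components are not shifts of each other, and for each of
them $\Hom(E,M)$ is a simple $\End(M)$-module. Suppose that one of them lies in a
shift of $\Gamma$. After shifting and translating $M$ we may assume it is $E_0$.

The function $g_M$ is additive on the shifts of $\Theta$, so it has the same jump
along all arrows of a column. The sum of the jumps over the columns of $\Theta$
is $g_M(X_{\infty,j})-g_M(X_{-\infty,j})$ for every $j$. By \eqref{corners} this
is both non-negative and non-positive, so it is zero, and the same holds for each
shift of $\Theta$. On the other hand, by \eqref{jump} only the columns with cones
$E_0$ and $E_0[1]$ can have non-zero jumps. These jumps are $r$ and
$r-\delta(M)$, where $r=\rank\Hom(\beta_0,M)$. Simplicity of $\Hom(E_0,M)$ gives
$r=0$ or $r=\delta(M)$, so their sum is not zero. This is a contradiction.

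Thus $g_M$ vanishes on the shifts of $\Gamma$, and likewise on those of
$\Gamma'$. By \eqref{jump} and \eqref{corners} it vanishes on the shifts of
$\Theta$. If instead $M$ lies in a further component $\ZZ A_\infty$, the same
conclusions follow from \eqref{ends} and \eqref{XE}. Our $3m$ components are
permuted by $S$, so there are no non-zero morphisms in either direction between
them and the remaining components. By connectedness none remain.

\medskip
Step 6: \textit{We determine the dimensions of the Hom spaces.}

We have seen that $\delta$ is constant. In case (3) we claim that, for $V$ in a
shift of $\Theta$,
\begin{equation}\label{XX}
\dim\Hom(V,X_{a,b})=\delta\sum_{i\le a,\ j\le b}e(V,X_{i,j})
+\delta\sum_{i>a,\ j>b}e(V,X_{i,j}[-1]).
\end{equation}
We may assume $a=b=0$. Put $M=X_{0,0}$, and let $\phi$ be the left side minus the
right side. The two sides have the same defects, so $\phi$ is additive and has a
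single jump along each column.

By \eqref{XE} and Serre duality, the ends with non-zero morphisms to $M$ are
$E_1[-1]$ and $F_1[-1]$, and the Hom spaces have dimension $\delta$. So by
\eqref{jump} the jumps of $g_M$ lie in $[-\delta,0]$ on the column with cone
$E_1$, lie in $[0,\delta]$ on the column with cone $E_1[-1]$, and vanish on all
other columns. The right side of \eqref{XX} has the same properties, and on each
of these two columns its jumps take both extreme values. Hence $\phi$ has no
non-zero jump along a column, and similarly none along a row. By \eqref{corners}
it is zero, which proves the claim.

On a component $\ZZ A_\infty$ a function is determined by its defects and its
values on the ends. So \eqref{ray}, \eqref{XE}, \eqref{XX}, Lemma~\ref{defect}
and Serre duality give all the dimensions. Theorem~\ref{main} is proved.

\section{Proof of Theorem \ref{algebraic}}

Case (1) is known; see \cite[Theorem 5.1]{Kra2}. In the other cases $\delta=1$,
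and we identify $\calC$ with $\per\calA\subseteq D(\calA)$. We use the following
standard fact. Suppose that the graded morphisms between finitely many objects of
$D(\calA)$ form the path category of a graded quiver $Q$. Representing each arrow
by a cocycle defines a quasi-isomorphism from this path category to the dg
category on those objects. Hence the thick subcategory they generate is
equivalent to $\per kQ$, and they correspond to the projective modules at the
vertices \cite{Kel}.

\medskip
In case (3) take the objects $X_{i,0}$ with $0\le i\le p$ and $X_{0,j}$ with
$0<j<q$. Their shifts by multiples of $m$ form a staircase in $\Theta$ which
meets every $\tau$-orbit. The Auslander-Reiten triangles, the triangles
\eqref{ladder} and Lemma~\ref{wing}(1) show that they generate $\calC$.

No point of the staircase exceeds another in both coordinates. So by \eqref{XX}
the graded morphisms between our objects have a basis given by the paths along
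the straight parts of the staircase. The composites along these paths are
non-zero by Lemma~\ref{waist}(3). Since $X_{0,q}\cong X_{p,0}[-m]$, we obtain the
path category of two parallel paths from $X_{0,0}$ to $X_{p,0}$, with the stated
lengths and degrees.

\medskip
In case (2) let $P_a\in D(\calA)$ be the homotopy colimit of
$L_{a,a}\xrightarrow{\iota}L_{a,a+1}\xrightarrow{\iota}\cdots$. By \eqref{ray},
for an end $E$ we have $\dim\Hom(E,P_a)=e(E,E_a)$. The ends generate $\calC$, so
they detect isomorphisms in $D(\calA)$.

Any morphism from $L_{a+p,b}$ to $P_a[m]$ factors through $L_{a,b'}[m]$ for all
large $b'$, so it extends to $L_{a+p,b+1}$ by Lemma~\ref{wing}(2). A non-zero map
$E_{a+p}\to P_a[m]$ therefore extends to $P_{a+p}$, and testing on ends shows
that $P_{a+p}\cong P_a[m]$.

The filtration of $L_{i,b}$ by ends shows that $\Hom(L_{i,b}[n],P_a)$ has
dimension at most $1$, and is zero unless $E_j[n]\cong E_a$ for some $j\ge i$.
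The same holds for $\Hom(P_i[n],P_a)$, which is the inverse limit of these spaces
because $\varprojlim^1$ vanishes on finite dimensional spaces.

The maps $\pi$ induce maps $t_a:P_a\to P_{a+1}$, and every composite $P_i\to P_a$
of these is non-zero. Indeed, its restriction to $L_{i,a}$ is given by
$\iota\pi:L_{i,a}\to E_a\to L_{a,b}$. By Serre duality there is
$v:S^{-1}L_{a,b}\to E_a$ with $\iota v\ne0$, and for large $b$ it lifts to
$L_{i,a}$ by Lemma~\ref{wing}(2). It follows that the graded morphisms between
$P_0,\dots,P_{|p|-1}$ form the path category of an oriented cycle $Q$ with $|p|$
arrows and total degree $mp/|p|$.

Finally, let $C$ be the cone of $E_a\to P_a$. The map $t_a$ factors through some
$t:C\to P_{a+1}$. By \eqref{ends} we have $\dim\Hom(E,C)=e(E,E_{a+1})$ for every
end $E$. The composite $L_{a,a+1}\to P_a\to C$ factors through $E_{a+1}$, and it
remains non-zero after composing with $t$. So $t$ is an isomorphism, and $E_a[1]$
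is the cone of $t_a$. Under the equivalence with $\per kQ$ these cones correspond
to the shifts of the simple modules at the vertices. As the ends generate
$\calC$, Theorem~\ref{algebraic} follows.

\end{document}
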